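\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}

\title{Geodesic Fréchet Distance by Searching and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cook and Wenk showed that the geodesic Fréchet distance between two polygonal curves of complexity at most $N$, inside a simple polygon of complexity $k$, can be computed in $O(k+N^2\log(kN)\log N)$ expected time, $O(k+N^3\log(kN))$ worst-case time, and $O(k+N^2)$ space.

We give a simpler proof of a stronger statement: the distance can be computed deterministically in $O(k+N^2\log^2N)$ time and the same space. The algorithm uses one elementary lemma on simultaneous binary searches in two ways. The first reduces every endpoint of a free space interval to a formula of constant size. The second merge-sorts these formulas.
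\end{abstract}

\maketitle

\section{Introduction}

Tasks such as map matching and morphing call for a measure of how much two curves resemble each other. The Fréchet distance provides one that respects the order of the points along the curves. In the customary picture, a person follows one curve and a dog follows the other. Neither may turn back, and the distance is the least leash length with which both can finish. If the curves lie in a simple polygon and the leash must stay in the polygon too, we obtain the \emph{geodesic} Fréchet distance.

For Euclidean curves with $N$ edges, Alt and Godau \cite{AG} obtain $O(N^2\log N)$ time from a decision procedure and parametric search over a sorting network. Later methods replace the network by quicksort \cite{OV}, sample critical values at random \cite{HR}, or maintain dynamic envelopes \cite{Leash}. The fastest algorithm is due to Chan and Hair \cite{CH}. In the Euclidean setting, the distance from a vertex to a point moving along an edge is given by a single formula. Inside a polygon with $k$ vertices, it can have $\Theta(k)$ pieces.

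Cook and Wenk \cite{CW} overcame this obstacle with a randomized algorithm that takes $O(k+N^2\log(kN)\log N)$ expected time, $O(k+N^3\log(kN))$ worst-case time, and $O(k+N^2)$ space. Theirs is the only proof we know, and it remains the reference for the exact problem \cite{HO}. They classify the critical values and express the hardest class as red-blue intersections of functions with $O(k)$ pieces. These intersections are counted, reported, and sampled using persistent search trees, and a separate pool of unresolved values secures the worst-case bound. For direct parametric search they estimate $O(kN^2\log(kN))$ time.\footnote{A review section of Shahbaz's thesis \cite[Section 2.4.1]{Sh} mentions in passing an $O(N^2\log k\log N)$ bound by parametric search. We know of no published proof of that bound.}

This paper proves a deterministic bound of $O(k+N^2\log^2N)$ time and $O(k+N^2)$ space (Theorem~\ref{thm:main}), which implies all three of their bounds. The key point is that only one piece of each distance function matters near the optimum, and the binary search that evaluates the function can also find that piece. Running all these searches together removes the polygon from the problem. What remains is to sort formulas of constant size, for which merge sort is fast enough. We never classify critical values or intersect functions with many pieces, and we need no randomization, sorting network, or separate worst-case argument. By comparison, an adaptation of the simple sampling method of Har-Peled and Raichel \cite{HR} would still have to handle the $O(k)$ pieces, analyze the sample, and bound the worst case.

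The individual tools are known, and our contribution is this way of combining them. The algorithm is an elementary parametric search in the sense of Megiddo \cite{Meg}, with Cole's weights \cite{Cole}. Simultaneous searches in sorted lists go back at least to Frederickson and Johnson \cite{FJ}, and Buchin et al.\ \cite{Seg} use them to eliminate breakpoints in Fréchet distance queries. The decision procedure and the idea of sorting interval endpoints come from \cite{AG}. Binary search in a funnel appears in \cite{CW,OA,BDD}. We take as given only linear-time weighted median selection and two standard facts about shortest paths, all of which \cite{CW} also uses.

\section{Preliminaries}

Let $P$ be a closed simple polygon with $k$ vertices. For $p,q\in P$, let $\pi(p,q)$ be the unique shortest path between them in $P$, and let $d(p,q)$ be its length. Let $A$ and $B$ be polygonal curves in $P$ with at most $N$ edges each, where $N\ge2$. They may cross themselves or each other and may touch the boundary of $P$. We assume that all edges have positive length.\footnote{Repeated vertices can be deleted. If a curve is a single point, then by Lemma~\ref{lem:convex} the answer is its largest distance to a vertex of the other curve.} We work in the real RAM with square roots.

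Parametrize the curves by arc length, and put $D(s,t)=d(A(s),B(t))$ on the rectangle $[0,|A|]\times[0,|B|]$. A path in this rectangle is \emph{monotone} if both coordinates are non-decreasing. The geodesic Fréchet distance is
\[
\delta=\inf_\gamma\ \max_{(s,t)\in\gamma}D(s,t),
\]
where $\gamma$ ranges over the monotone paths from $(0,0)$ to $(|A|,|B|)$. Clearly $\delta\ge\eps_0$, where $\eps_0=\max\{D(0,0),D(|A|,|B|)\}$. Given $\eps$, a point is \emph{free} if $D\le\eps$ there.

The vertices of the curves divide the rectangle into a grid of \emph{cells}. Each \emph{side} of a cell pairs a vertex of one curve with an edge of the other. A \emph{strip} consists of the vertical sides in one row of cells, or the horizontal sides in one column. The sides of a strip belong to the same edge, so position along that edge is a common coordinate for them. There are $O(N)$ strips, each with $O(N)$ sides.

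\subsection{Shortest Paths and Funnels}

The first fact is the query structure of Guibas and Hershberger \cite{GH,Her}, built on Chazelle's triangulation \cite{Cha}. See \cite[Lemma 2]{Wang} and \cite{BDD} for its use in binary searches.

\begin{fact}\label{fact:query}
After preprocessing $P$ in $O(k)$ time and space, $d(p,q)$ can be computed in $O(\log k)$ time for any $p,q\in P$. Moreover, a binary search over the edges of $\pi(p,q)$ can be carried out with $O(\log k)$ probes and $O(\log k)$ overhead. Each probe supplies the ends of an edge and their distances from $p$.
\end{fact}

The second fact describes the \emph{funnel} of a point and a segment \cite{LP,GHLST}.

\begin{fact}\label{fact:funnel}
Let $p$ be a point and $\overline{qr}$ a segment in $P$. Let the \emph{apex} $z$ be the last common point of $\pi(p,q)$ and $\pi(p,r)$. Then $\overline{qr}$ splits into \emph{pieces}, each with a point $v$ such that
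\[
d(p,x)=d(p,v)+\|v-x\|\qquad\text{for all $x$ in the piece.}
\]
If $z\in\overline{qr}$, there is one piece, with $v=z$. Otherwise, prolong each edge of $\pi(z,q)$ and $\pi(z,r)$ away from $z$ until its far end lies on $\overline{qr}$. Listed from $q$ through $z$ to $r$, the edges give distinct \emph{breakpoints} in order from $q$ to $r$. Consecutive breakpoints bound a piece, and its point $v$ is the common vertex of their two edges.\footnote{Edges here are maximal straight parts. If the data structure splits an edge at a vertex that the path only grazes, this repeats a breakpoint or subdivides a piece, which does not affect the search below.}
\end{fact}

\section{Geodesic Cell Properties}

We need one property of cells. It is a known consequence of non-positive curvature \cite[Proposition II.2.2]{BH}; see also \cite{Dog}. Here is a direct proof.

\begin{lemma}\label{lem:convex}
$D$ is convex on every cell.
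\end{lemma}

\begin{proof}
Suppose first that the two edges defining the cell contain no vertex of $P$. Convexity is a local property, so fix a point $p$ on one edge and a point $q$ on the other. Cut $P$ into trapezoids and triangles by parallel chords from its vertices, in a generic direction so that no chord contains $p$ or $q$. Let $T\ni p$ and $T'\ni q$ be the regions containing these points, and let $c_1,\dots,c_m$ be the chords that separate $T$ from $T'$, in order. Every path from $T$ to $T'$ meets these chords in this order, and consecutive chords bound a common convex region. Hence, for $p'\in T$ and $q'\in T'$,
\[
d(p',q')=\min_{x_i\in c_i}\bigl(\|p'-x_1\|+\|x_1-x_2\|+\dots+\|x_m-q'\|\bigr),
\]
read as $\|p'-q'\|$ if $m=0$. Minimizing a jointly convex function over some of its variables, on a convex domain, leaves a convex function. So $d$ is convex on $T\times T'$, which is a neighborhood of $(p,q)$ in $P\times P$.

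In general, apply this to slightly larger polygons that shrink to $P$. Their geodesic distances tend to $d$, since a subsequence of shortest paths converges to a path in $P$ and length is lower semicontinuous. A pointwise limit of convex functions is convex.
\end{proof}

In particular, the free points of a side $e$ form an interval $I_e(\eps)$. If it is nonempty, we call its ends the \emph{lower endpoint} $a_e(\eps)$ and the \emph{upper endpoint} $b_e(\eps)$.

\section{Simultaneous Searches}

Throughout the algorithm we maintain a \emph{bracket} $\alpha<\delta\le\beta$. To \emph{test} a number $\lambda\in(\alpha,\beta)$ is to decide whether $\delta\le\lambda$, and then to move $\beta$ or $\alpha$ to $\lambda$ accordingly.

A \emph{search} is a procedure that repeatedly asks a \emph{question} of the form ``is $\lambda<\delta$?'' and waits for the answer. The question is \emph{settled} if $\lambda\notin(\alpha,\beta)$. Its answer is then yes if $\lambda\le\alpha$, and no if $\lambda\ge\beta$. A settled question stays settled as the bracket shrinks, and
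\begin{equation}\label{eq:settled}
\text{its answer is also the answer to ``is $\lambda\le\eps$?'' for every $\eps\in(\alpha,\beta)$.}
\end{equation}
The next lemma is Cole's weighting argument \cite{Cole} in its simplest form.

\begin{lemma}\label{lem:search}
Any $M$ searches that ask at most $\ell$ questions each can be completed in $O(\ell+\log M)$ rounds, leaving all their questions settled. A round consists of $O(M)$ work, at most one test, and advancing each search by at most one question.
\end{lemma}

\begin{proof}
Give an unfinished search weight $2^{-j}$ if it has received $j$ answers. In each round, compute a weighted median $\lambda$ of the pending questions in $O(M)$ time \cite[Problem 9-2]{CLRS}, and test $\lambda$ if it lies in $(\alpha,\beta)$. Now $\lambda\le\alpha$ or $\lambda\ge\beta$. So either all pending questions at most $\lambda$ are settled, or all those at least $\lambda$ are. Answer them. They carry at least half of the weight, so the total weight drops to at most $3/4$ of its previous value. The total starts at no more than $M$, and it is at least $2^{-\ell}$ as long as some search is unfinished.
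\end{proof}

\section{Geodesic Fréchet Algorithm}

\subsection{Computing One Free Interval in $O(\log k)$ Time}

A \emph{formula} is a function of $\eps$ that is either constant or of the form
\[
u\pm\sqrt{(\eps-w)^2-h^2}\qquad(\eps\ge w+h),
\]
with constants $u$, $w$, and $h\ge0$ and a fixed sign.

\begin{lemma}\label{lem:side}
After preprocessing in $O(k+N^2\log^2k)$ time and $O(k+N^2)$ space, the following can be done in $O(\log k)$ time for any side $e$ and any $\eps$: report that $I_e(\eps)$ is empty, or return a formula whose value at $\eps$ is $a_e(\eps)$. The procedure is deterministic and accesses $\eps$ only through comparisons ``is $\lambda\le\eps$?''. The same holds for $b_e(\eps)$.
\end{lemma}

\begin{proof}
Let $e$ pair the vertex $p$ with the edge $\overline{qr}$. Identify $\overline{qr}$ with $[0,L]$ by arc length, and put $f(x)=d(p,x)$. This function is convex by Lemma~\ref{lem:convex}.

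The preprocessing builds the structure of Fact~\ref{fact:query} and stores the apex $z$ and the distance $d(p,z)$ for every side. The apex is a vertex of $\pi(p,q)$ or of $\pi(p,r)$. The vertices $v$ of $\pi(p,q)$ that lie on $\pi(p,r)$ form a prefix, and they are recognized by the equation $d(p,v)+d(v,r)=d(p,r)$. So one binary search on each of the two paths finds $z$ in $O(\log^2k)$ time.

Given $\eps$, we first find a piece that contains $a_e(\eps)$, if this point exists. If there is more than one piece, run a binary search over the breakpoints, using $\pi(z,q)$ and then, if necessary, $\pi(z,r)$. Let $v$ be the end of a probed edge nearer to $z$. In constant time we obtain the edge's breakpoint $x$, the value $f(x)=d(p,v)+\|v-x\|$, and the derivative $\sigma$ of $y\mapsto\|v-y\|$ at $x$. Since $x$ is an end of the piece of $v$, the number $\sigma$ is a one-sided derivative of $f$. Thus $f(y)\ge f(x)+\sigma(y-x)$ for all $y\in[0,L]$. At $x=0$ or $x=L$, simply continue inward. At any other breakpoint there are two cases.
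\begin{itemize}
\item If $f(x)>\eps$ and $\sigma<0$, no point of $[0,x]$ is free. Continue to the right.
\item Otherwise $x$ is free or no point of $[x,L]$ is free. Continue to the left.
\end{itemize}

On the resulting piece $[x',x'']$, Fact~\ref{fact:funnel} gives $f(x)=w+\sqrt{(x-u)^2+h^2}$ with known constants. If the minimum of $f$ on the piece exceeds $\eps$, then $I_e(\eps)$ is empty. Otherwise $a_e(\eps)$ is the leftmost free point of the piece. This is $x'$ if $f(x')\le\eps$, and $u-\sqrt{(\eps-w)^2-h^2}$ if not. The upper endpoint is symmetric.
\end{proof}

\subsection{The Decision Problem}

For a given $\eps$, order the endpoints in each strip by position. Break ties by putting lower endpoints before upper endpoints, and then by the index of the side. We call this the \emph{order at $\eps$}.

\begin{lemma}\label{lem:decide}
Let $\eps\ge\eps_0$. Given all intervals $I_e(\eps)$, one can decide whether $\delta\le\eps$ in $O(N^2)$ time. The answer depends only on which intervals are empty and on the order at $\eps$ in each strip.
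\end{lemma}

\begin{proof}
We follow Alt and Godau \cite{AG}. A \emph{staircase} is a sequence of cells that starts at the bottom-left cell and moves right or up at each step, together with one point on each side it crosses. These points must be non-decreasing in both coordinates. The staircase is \emph{complete} if it ends at the top-right cell, and \emph{free} if its points are free.

A monotone path from corner to corner yields a complete staircase: take the points where it first reaches the inner grid lines. Conversely, joining the two corners through the points of a complete staircase gives a monotone polygonal path. Each of its segments lies in one cell, so by Lemma~\ref{lem:convex} the maximum of $D$ on the path occurs at a vertex. The complete staircases form a compact set. Hence $\delta\le\eps$ if and only if some complete staircase is free.

Let $R_e$ be the set of points of $e$ that occur as the last point of a free staircase. It is empty for sides on the border of the rectangle. Consider a cell with left side $e'$, bottom side $e''$, and a right side $e$ that is not on the border. Every point of $e''$ precedes every point of $e$ in both coordinates. So $R_e=I_e(\eps)$ if this is the bottom-left cell or $R_{e''}\ne\emptyset$. Otherwise
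\[
R_e=\{x\in I_e(\eps):x\ge\min R_{e'}\},
\]
where $\min\emptyset=\infty$. Top sides are symmetric. The answer is yes exactly when there is only one cell, or the top-right cell has a side $e$ with $R_e\ne\emptyset$.

By induction, a nonempty $R_e$ runs from a lower endpoint in the strip of $e$ to $b_e(\eps)$. Each cell therefore takes constant time. Apart from emptiness checks, we only take the larger of two lower endpoints in a strip and ask whether it is at most an upper endpoint in that strip. The order at $\eps$ determines both outcomes.
\end{proof}

\subsection{The Optimization Problem}

By Lemma~\ref{lem:decide}, it suffices to shrink the bracket until the empty intervals and the orders are the same throughout $(\alpha,\beta)$. Two formulas can be compared with two questions, as the next lemma shows.

\begin{lemma}\label{lem:compare}
Given two formulas defined on an open interval $J$, one can compute in constant time at most two numbers such that the difference of the formulas has constant sign, possibly zero, on every subinterval of $J$ that avoids these numbers.
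\end{lemma}

\begin{proof}
The graph of a formula in the $(\eps,x)$-plane lies on a line or on a hyperbola $(\eps-w)^2-(x-u)^2=h^2$ with $h>0$. If the two graphs lie on the same line or hyperbola, the formulas agree everywhere on $J$ or nowhere on $J$. Otherwise the two curves meet at most twice. Indeed, a line meets another line or a hyperbola at most twice, and subtracting the equations of two such hyperbolas leaves an equation of degree at most one. The common points are found by solving a quadratic equation, and the claim follows by continuity.
\end{proof}

\medskip
\noindent\textbf{Deterministic Optimization Algorithm}
\begin{enumerate}
\item\label{step:init} \emph{Initialize.} Preprocess as in Lemma~\ref{lem:side}. If $\delta\le\eps_0$, return $\eps_0$. Otherwise set $\alpha=\eps_0$ and $\beta=\eps_0+|A|+|B|$.

\item\label{step:search} \emph{Search.} For both endpoints on every side, turn the procedure of Lemma~\ref{lem:side} into a search by replacing each comparison ``is $\lambda\le\eps$?'' with the question ``is $\lambda<\delta$?''. Run all these searches by Lemma~\ref{lem:search}, and store the formulas they return.

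\item\label{step:sort} \emph{Sort.} Sort the formulas of each strip by bottom-up merge sort, treating all strips together, one level at a time. To merge two lists, let each formula find its rank in the other list by binary search, and add this rank to its index in its own list. To compare two formulas, ask about the numbers from Lemma~\ref{lem:compare}, and then use the order at the current midpoint $(\alpha+\beta)/2$. Run all binary searches of a level by Lemma~\ref{lem:search}.

\item Return $\beta$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be polygonal curves with at most $N$ edges each in a simple polygon with $k$ vertices. Their exact geodesic Fréchet distance can be computed deterministically in $O(k+N^2\log^2N)$ time and $O(k+N^2)$ space.
\end{theorem}

\begin{proof}
\emph{Correctness.} The triangle inequality gives $D\le\eps_0+|A|+|B|$, so step~\ref{step:init} returns $\delta$ or produces a valid bracket. By \eqref{eq:settled}, each search in step~\ref{step:search} behaves exactly as the procedure of Lemma~\ref{lem:side} would for any $\eps\in(\alpha,\beta)$. After this step, the same intervals are therefore empty throughout $(\alpha,\beta)$, and the stored formulas give the endpoints of all others. In step~\ref{step:sort}, each comparison is made after its numbers from Lemma~\ref{lem:compare} have left $(\alpha,\beta)$, so its outcome holds on the whole bracket from then on. Hence, after each level, every list is sorted in the order at $\eps$ for all $\eps\in(\alpha,\beta)$.

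At the end, Lemma~\ref{lem:decide} shows that ``is $\delta\le\eps$?'' has the same answer for all $\eps\in(\alpha,\beta)$. The answer is no on the nonempty subinterval $(\alpha,\delta)$, so it is no throughout. Thus $\delta\ge\beta$, and so $\delta=\beta$.

\emph{Time and space.} Step~\ref{step:init} takes $O(k+N^2\log^2k)$ time.

Step~\ref{step:search} has $O(N^2)$ searches with $O(\log k)$ questions each, so it takes $O(\log(kN))$ rounds. A test costs $O(N^2\log k)$ time by Lemmas~\ref{lem:side} and~\ref{lem:decide}. A waiting search stores only its pending question and its number of answers. To advance it, rerun it from the start in $O(\log k)$ time, reading the earlier answers from the bracket. A round thus takes $O(N^2\log k)$ time.

In step~\ref{step:sort}, every tested number lies in the bracket, where the stored formulas are valid. A test now costs only $O(N^2)$ time. Each of the $O(\log N)$ levels has $O(N^2)$ binary searches, and each of these uses constant space, $O(\log N)$ time, and $O(\log N)$ questions. A level therefore takes $O(\log N)$ rounds and $O(N^2\log N)$ time.

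The total space is $O(k+N^2)$, and the total time is $O(k+N^2\log^2(kN))$. If $k\le N^3$, then $\log(kN)=O(\log N)$. If $k>N^3$, then $N^2\log^2(kN)=O(k^{2/3}\log^2k)=O(k)$. In both cases the time is $O(k+N^2\log^2N)$.
\end{proof}

Since $N^2\log^2N$ is at most both $N^2\log(kN)\log N$ and $N^3\log(kN)$, Theorem~\ref{thm:main} contains the theorem of Cook and Wenk.

\section{Conclusion}

The geodesic Fréchet distance inside a simple polygon can be computed by one batch of binary searches followed by a merge sort. The searches isolate the one relevant formula for each endpoint. After that, tests no longer involve the polygon, and they are cheap enough to afford $O(\log N)$ of them on every level of the sort. The expected time bound of Cook and Wenk thereby becomes a deterministic worst-case bound. It would be interesting to know whether $O(k+N^2\log N)$ time is attainable, matching the bound of Alt and Godau for Euclidean curves.

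\end{document}
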